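\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof} }{\hfill $\Box$ \end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark} }{\end{trivlist}}
\newenvironment{example}{\begin{trivlist}\item[]{\bf Example} }{\end{trivlist}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathrm H}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sbar}{\bar\sigma}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title{A sharp bound on the second Betti number of hyperk\"ahler orbifolds of complex dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}
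\maketitle

\begin{abstract}
We prove that a primitive symplectic variety of complex dimension six with quotient singularities has second Betti number at most $23$, and at most $22$ if its singular locus has positive dimension. Both bounds are attained. No assumption is made on the Looijenga--Lunts--Verbitsky decomposition.
\end{abstract}

\section{Introduction}

A {\em symplectic orbifold\/} is a connected compact K\"ahler space $X$ with only quotient singularities whose smooth locus carries a holomorphic symplectic form $\sigma$. It is {\em primitive\/} if $h^{1,0}(X)=0$ and $h^{2,0}(X)=1$. We allow singularities in codimension two. The smooth primitive symplectic orbifolds are the irreducible compact hyperk\"ahler manifolds. Dimensions are complex throughout.

In dimension four, Beauville and Guan~\cite{guan} proved $b_2\leq 23$ for manifolds, and Fu and Menet~\cite{fm} extended this to orbifolds. In dimension six, Sawon~\cite{sawon} obtained $b_2\leq 23$ for manifolds, provided that the exterior powers $\Lambda^k\C^{b_2+2}$ with $k\geq 4$ are absent from the Looijenga--Lunts--Verbitsky (LLV) decomposition of the cohomology. Kim and Laza~\cite{kl} gave conditional bounds of the same kind in every dimension. Recently Fu, Wang, Wang, and Zheng~\cite{fwwz} removed Sawon's hypothesis for smooth sixfolds. Fu, Wang, and Zheng then showed that equality characterizes the deformations of the Hilbert scheme of three points on a K3 surface~\cite{fwz6}. They also bounded $b_2$ for manifolds of higher dimension~\cite{fwzlinear,fwzhigh}, by means of Lagrangian fibrations.

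In this article we remove both the LLV hypothesis and smoothness from Sawon's theorem. {\em Every primitive symplectic orbifold of dimension six has $b_2\leq 23$, and equality forces the singular locus to be finite\/} (Theorem~\ref{six}). The Hilbert scheme of three points on a K3 surface has $b_2=23$, and the third symmetric product has non-isolated singularities and $b_2=22$, so both statements are sharp. We also deduce the bound $23$ for many sixfolds with worse singularities (Corollary~\ref{terminal}), and for eight-dimensional orbifolds with non-isolated singularities (Theorem~\ref{higher}).

Singular spaces belong in this problem because they occur as factors in the decomposition theorem for orbifolds with vanishing first Chern class~\cite{campana}, and because they are a much richer source of examples than manifolds. We do not obtain the bound for all singular symplectic sixfolds. The remaining case is that of a terminal variety with isolated singularities, at least one of which is not a quotient singularity.

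The proof has three steps. Restricting $\HH^2$ to the singular strata reduces us to isolated singularities. An index theorem for forms with values in a tensor bundle then gives the inequality
$$\int_X\td\leq\frac{52}{7}\int_X\td^{1/2}.$$
Finally, we turn this inequality and Salamon's relation~\cite{salamon} into two inequalities between Hodge numbers. This is possible because the singular points contribute to each with the right sign. The idea of playing $\int_X\td^{1/2}$ against Salamon's relation, one LLV summand at a time, is taken from~\cite{fwwz}. Our inequality replaces both the Segre inequalities and the argument on the projectivized cotangent bundle used there.

\section{Dimension four}

We first set up the method and use it to recover the theorem of Fu and Menet. We rely on two general results.

\begin{theorem}[Campana~\cite{campana}, Bakker and Lehn~\cite{bl}]
\label{general}
\begin{enumerate}
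\item A symplectic orbifold admits a Ricci-flat K\"ahler orbifold metric for which $\sigma$ is parallel. It has a finite cover, \'etale in codimension one, which is a product of a complex torus and of orbifolds of dimensions $2m_i$ with holonomy $\Sp(m_i)$.
\item The locally trivial deformations of a primitive symplectic variety are unobstructed, and their period map is a local isomorphism to the quadric defined by the Beauville--Bogomolov form $q$ on $\HH^2$.
\end{enumerate}
\end{theorem}

Call $X$ {\em generic\/} if the Hodge group of $\HH^2(X,\Q)$ is $\mathrm{SO}(q)$. By the second statement, a very general locally trivial deformation is generic. Such a deformation preserves the singularities and the Betti numbers, and for orbifolds also the Hodge numbers.

If an orbifold of dimension $2n$ has holonomy $\Sp(n)$, the Bochner principle shows that its holomorphic forms are the polynomials in $\sigma$. In particular it is primitive.

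A symplectic orbifold is stratified by isotropy type. The normalization of the closure of a stratum is locally the quotient of a fixed subspace $(\C^{2n})^K$ by the normalizer of $K$ in the local group. It is therefore again a symplectic orbifold, with the pull-back of $\sigma$ as its symplectic form.

\begin{lemma}
\label{strata}
Let $X$ be a generic primitive symplectic orbifold with $b_2(X)\geq 23$. Let $Z$ be the normalization of the closure of a stratum, possibly the open one, and suppose that $0<\dim Z=2m\leq 6$. Then $m\geq 2$, the holonomy of $Z$ is $\Sp(m)$, and $b_2(Z)\geq b_2(X)$.
\end{lemma}

\begin{proof}
Let $Y$ be a positive-dimensional factor of a cover of $Z$ as in Theorem~\ref{general}. The pull-back $\HH^2(X,\Q)\rightarrow\HH^2(Y,\Q)$ factors through $\HH^2(Z,\Q)$ and does not kill $\sigma$. Its source is an irreducible Hodge structure, so it is injective. In particular $b_2(Z)\geq b_2(X)$.

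If $Y$ were a torus, then $\mathrm{SO}(q)$ would be a quotient of the Hodge group of $\HH^1(Y,\Q)$, which is a subgroup of $\mathrm{GL}(12)$. This is impossible, as $\dim\mathrm{SO}(q)\geq 253$. If $Y$ were a surface with holonomy $\Sp(1)$, its minimal resolution would be a K3 surface, and $b_2(Y)\leq 22$. Hence every factor has dimension at least four. There is thus a single factor, with holonomy $\Sp(m)$, and the lemma follows.
\end{proof}

For the rest of this section, up to Theorem~\ref{four}, let $X$ have dimension $2n$, holonomy $\Sp(n)$, isolated singularities, and $b_2\geq 5$. Put $N=b_2+2$.

\begin{theorem}[Looijenga and Lunts~\cite{ll}, Verbitsky~\cite{verbitsky}, Tighe~\cite{tighe}]
\label{llv}
The Lefschetz operators and their duals generate an action of $\mathfrak{so}(N,\C)$ on $\HH^*(X,\C)$. For a suitable Cartan subalgebra, a vector of weight $(\theta_0,\theta_1,\ldots)$ has Hodge type
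$$(p,q)=(n+\theta_0+\theta_1,\ n+\theta_0-\theta_1).$$
The subring generated by $\HH^2(X,\C)$ is the irreducible representation
$$V_{(n)}=\Sym^n\C^N-\Sym^{n-2}\C^N.$$
\end{theorem}

The identification of the Lie algebra for varieties with isolated singularities is in~\cite{tighe}; for an orbifold, intersection cohomology is ordinary cohomology. The statement about Hodge types holds, as in the smooth case, because the Weil operator is a commutator of Lefschetz operators of the hyperk\"ahler metric.

The subring $V_{(n)}$ contains all classes of type $(2n,q)$ and all classes of degree at least $4n-2$. Therefore the highest weight $\mu$ of any other summand satisfies
\begin{equation}
\label{weights}
\mu_0+\mu_1\leq n-1\qquad\mbox{and}\qquad\mu_0\leq n-\tfrac32.
\end{equation}

For a subrepresentation $W$ of the cohomology, define
$$A(W)=\sum_{p,q}(-1)^{p+q}\dim W^{p,q}\,w^{p-n}=A_0+A_1u+\cdots+A_nu^n,\qquad u=w-2+w^{-1}.$$
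We write $A(X)$ when $W$ is the whole cohomology. For irreducible $W$, this is the character of an element that acts on $\C^N$ with eigenvalues $w,w,w^{-1},w^{-1},1,\ldots,1$, taken with a minus sign if $W$ lies in odd degrees. These characters are given by
\begin{equation}
\label{characters}
\begin{aligned}
\sum_kA(\Lambda^k\C^N)t^k&=(1+t)^{N-4}\left((1+t)^2+tu\right)^2,\\
\sum_kA(\Sym^k\C^N)t^k&=(1-t)^{4-N}\left((1-t)^2-tu\right)^{-2}.
\end{aligned}
\end{equation}
A spin or half-spin representation has dimension $s=2^{\lfloor (N-1)/2\rfloor}$ and $A=-s(1+u/4)$.

The Riemann--Roch theorem gives a second expression for $A(X)$. Let $\pm x_1,\ldots,\pm x_n$ be the Chern roots of the orbifold tangent bundle, and let $G_x\subset\Sp(n)$ be the local group at a singular point $x$.

\begin{lemma}
\label{rr}
We have
$$A(X)=A^c+\sum_x\frac{1}{|G_x|}\sum_{1\neq g\in G_x}\ \prod_{j=1}^n\bigl(1+y_j(g)u\bigr),$$
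where the $y_j(g)$ are real numbers with $y_j(g)\geq\frac14$, and
$$A^c=\int_X\prod_{j=1}^n\left(\frac{u\,x_j^2}{4\sinh^2(x_j/2)}-x_j^2\right).$$
\end{lemma}

\begin{proof}
Apply Kawasaki's formula~\cite{kawasaki} to $A(X)=w^{-n}\sum_p(-w)^p\chi(X,\Omega^p)$. The integral over $X$ is $A^c$. As the singularities are isolated, the eigenvalues $e^{\pm i\phi_j}$ of an element $g\neq 1$ all differ from $1$. Its contribution is $1/|G_x|$ times
$$w^{-n}\frac{\det(1-wg)}{\det(1-g)}=\prod_{j=1}^n\left(1+\frac{u}{2-2\cos\phi_j}\right).$$
\end{proof}

Fu and Menet proved the next theorem for isolated singularities, using their orbifold version of Salamon's relation. The argument below is a rephrasing of theirs, with Lemma~\ref{strata} added.

\begin{theorem}[Fu and Menet~\cite{fm}]
\label{four}
A primitive symplectic orbifold $X$ of dimension four has $b_2\leq 23$. If $b_2=23$ then $X$ is smooth.
\end{theorem}

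\begin{proof}
Suppose that $b_2\geq 23$ and that $X$ is generic. By Lemma~\ref{strata}, $X$ has holonomy $\Sp(2)$ and isolated singularities. Consider $A_0-6A_1$. It vanishes on $A^c$, since $A_0^c=\int_Xc_4$ and $A^c_1=\frac16\int_Xc_4$. It is negative on every other term in Lemma~\ref{rr}.

By~(\ref{characters}), its value on $V_{(2)}$ is $\frac12(N+2)(N-25)$. By~(\ref{weights}), the remaining summands are trivial or (half-)spin representations, on which its values are $1$ and $s/2$. Hence $N\leq 25$, and equality leaves no room for a singular point.
\end{proof}

\section{Dimension six}

In dimension six the analogous argument fails, because large exterior powers contribute to Salamon's relation with the wrong sign. We will exclude them by an inequality between Chern numbers.

Let $X$ be a six-dimensional symplectic orbifold with holonomy $\Sp(3)$, and take $\sigma=\omega_J+i\omega_K$. Write the complexified tangent bundle as $E\otimes H$, where $E$ is the holomorphic tangent bundle and $H$ is trivial of rank two. The metric identifies $(0,k)$-forms with sections of $\Lambda^kE$.

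The quaternionic structure of $E$ gives a real structure on each even tensor power of $E$, and the word {\em real\/} will refer to this structure. A real $(0,2)$-form $h$ is then a quaternionic Hermitian $3\times 3$ matrix, and $\sbar$ is the identity matrix. If $h$ has eigenvalues $h_1,h_2,h_3$, then
\begin{equation}
\label{pointwise}
h\wedge\sbar^2=\tfrac13\Bigl(\sum h_i\Bigr)\sbar^3,\qquad
h\wedge h\wedge\sbar=\tfrac16\Bigl(\bigl(\sum h_i\bigr)^2-\sum h_i^2\Bigr)\sbar^3.
\end{equation}
For a $(0,4)$-form $\gamma$ put
$$\langle\gamma\rangle=\int_X\gamma\,\sbar\sigma^3\Big/\int_X\sbar^3\sigma^3.$$
The following index theorem belongs to Verbitsky's Hodge theory for hyperholomorphic bundles~\cite{hyperhol}. We include a proof that applies to orbifolds.

\begin{lemma}
\label{index}
Let $\mathcal V$ be the orbifold bundle associated with a real representation of $\Sp(3)$ that has no invariant vectors, and let $(\ ,\ )$ be the bilinear extension of an invariant inner product. If $\zeta$ is a real $\dbar$-closed $(0,2)$-form with values in $\mathcal V\otimes\C$, then $\langle(\zeta,\zeta)\rangle\leq 0$.
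\end{lemma}

\begin{proof}
The covariant derivative of a section $f$ of $\mathcal V$ has two components, $\dbar f$ and $\dbar_Jf$, corresponding to a basis of $H$. Both can be viewed as $(0,1)$-forms. The form $\dbar\dbar_Jf$ is obtained from the part of $\nabla^2f$ in
$$\Lambda^2E\otimes H\otimes H=(\Lambda^2E\otimes\Sym^2H)\oplus(\Lambda^2E\otimes\Lambda^2H).$$
The first summand consists of $2$-forms. The corresponding part of $\nabla^2f$ vanishes, since hyperk\"ahler curvature forms lie in $\Sym^2E\otimes\Lambda^2H$. So, after scaling $\dbar_J$ by a constant, $\dbar\dbar_Jf$ is the quaternionic Hermitian part of the Hessian of $f$. It is real, and its trace is a non-zero multiple of $\nabla^*\nabla f$.

There are no parallel sections of $\mathcal V$, so $\nabla^*\nabla$ is invertible. We can therefore choose $f$ so that the real form $\zeta_1=\zeta+\dbar\dbar_Jf$ has trace zero at every point. Stokes' theorem gives $\langle(\zeta,\zeta)\rangle=\langle(\zeta_1,\zeta_1)\rangle$. This is non-positive, as we see by applying~(\ref{pointwise}) to the components of $\zeta_1$ in an orthonormal frame of $\mathcal V$.
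\end{proof}

\begin{proposition}
\label{todd}
Let $X$ be a six-dimensional symplectic orbifold with holonomy $\Sp(3)$. Put $r=\int_X\td^{1/2}$ and $a=\int_X\td$. Then $r>0$ and $a\leq\frac{52}{7}r$.
\end{proposition}

\begin{proof}
Let $I_k=\int_Xc_2^k(\sigma\sbar)^{3-k}$. Then $I_0>0$. Also $I_1>0$, because $\sigma+\sbar$ is a K\"ahler form for the complex structure $J$, so that $I_1$ is a positive multiple of the squared $L^2$-norm of the curvature. We compute $I_0I_2/I_1^2$ in two ways.

\medskip\noindent
{\em Step 1: Chern numbers.} By the formulas of Nieper-Wi{\ss}kirchen~\cite{nw}, which extend those of Hitchin and Sawon~\cite{hs}, there is a real quadratic form $\ell$ on $\HH^2$ such that
$$\int_Xe^{\alpha}\td^{1/2}=r(1+\ell(\alpha))^3,$$
while $\int_Xe^{\alpha}\td$ is an odd polynomial in $\ell(\alpha)+2$; see also~\cite[Section~2]{fwwz}. These formulas come from identities in graph homology evaluated on the curvature. They use only Stokes' theorem and $h^{0,2k}=1$, and so they hold for orbifolds (cf.~\cite[Section~3]{bs}). The leading and constant coefficients determine the second polynomial:
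$$\int_Xe^{\alpha}\td=r(\ell+2)^3+\left(\tfrac a2-4r\right)(\ell+2),\qquad\ell=\ell(\alpha).$$
Recall that
$$\td^{1/2}=1+\frac{c_2}{24}+\frac{7c_2^2-4c_4}{5760}+\cdots,\qquad
\td=1+\frac{c_2}{12}+\frac{3c_2^2-c_4}{720}+\cdots.$$
Take $\alpha=\sigma+\sbar$, compare terms of equal degree in $\alpha$, and eliminate $c_4$. This gives
$$I_0=36r\ell^3,\qquad I_1=288r\ell^2,\qquad I_2=288(4r+a)\ell.$$
Hence $r>0$ and
\begin{equation}
\label{ratio}
\frac{I_0I_2}{I_1^2}=\frac12+\frac{a}{8r}.
\end{equation}

\medskip\noindent
{\em Step 2: a curvature identity.} From now on $\tr$ denotes the trace on $E$. Let $\mathfrak g=\mathfrak{sp}(E)$. Let $\mathfrak h=\mathfrak h_0\oplus\C$ be the space of $\sigma$-self-adjoint endomorphisms of $E$, split into its trace-free and scalar parts. Equip $\mathfrak h$ and $\Sym^2\mathfrak g\subset\mathrm{End}(E\otimes E)$ with their trace forms. Both forms are positive definite on real elements. Composition of endomorphisms defines a real map $m:\Sym^2\mathfrak g\rightarrow\mathfrak h$.

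Contracting the curvature with $v\in E$ gives a $(0,1)$-form $\Phi_v$ with values in $\mathfrak g$. The curvature is a real section of $\Sym^4E$. In particular $\sigma(\Phi_vv',v'')$ is symmetric in $v,v',v''$. In a frame of $E$, define
$$\zeta=\sum_{i,j}\sigma^{ij}\,\Phi_i\otimes\Phi_j,\qquad\rho=m(\zeta),\qquad\tau_{ij}=\tr(\Phi_i\Phi_j),$$
where products of forms are wedge products. Then $\zeta$ is a real $(0,2)$-form with values in $\Sym^2\mathfrak g$, and it is $\dbar$-closed by the Bianchi identity. The $(2,2)$-form $\tau$ represents a non-zero multiple of $c_2$.

By the symmetry of $\Phi$, the endomorphism $\sigma^{-1}\tau$ equals $\pm\rho$: each is obtained by contracting two indices of one copy of $\Phi$ with two indices of another. Since $(0,1)$-forms anticommute,
\begin{equation}
\label{crossing}
(\zeta,\zeta)=-\sum\sigma^{ij}\sigma^{kl}\,\tau_{ik}\tau_{jl}=-\tr(\rho^2).
\end{equation}

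We now compute the left-hand side by decomposing $\Sym^2\mathfrak g$. Let $e_i$ be an orthonormal basis of $\mathfrak g$ for the trace form. The standard formula for the Casimir tensor of $\mathfrak{sp}(6,\C)$ gives $\sum e_ihe_i=\frac12(h+\tr h)$ for $h\in\mathfrak h$, and in particular $\sum e_i^2=\frac72$. The projection of $he_i$ to $\mathfrak g$ is $\frac12(he_i+e_ih)$. Therefore
$$mm^*(h)=\sum_{i,j}\tr(he_ie_j)\,e_ie_j=\tfrac12\sum_i(e_ihe_i+e_i^2h)=2h+\tfrac14\tr h.$$
Thus $mm^*$ is $2$ on $\mathfrak h_0$ and $\frac72$ on the scalars. Let $\zeta'$ be the component of $\zeta$ in $\ker m$, and let $\rho_0$ be the trace-free part of $\rho$. We obtain
$$(\zeta,\zeta)=(\zeta',\zeta')+\tfrac12\tr(\rho_0^2)+\tfrac1{21}(\tr\rho)^2.$$
Substituting~(\ref{crossing}) and $\tr(\rho_0^2)=\tr(\rho^2)-\frac16(\tr\rho)^2$, this becomes
\begin{equation}
\label{identity}
\tr(\rho^2)=\tfrac1{42}(\tr\rho)^2-\tfrac23(\zeta',\zeta').
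\end{equation}

\medskip\noindent
{\em Step 3: the inequality.} The only invariant in $\Sym^2\mathfrak g$ is the Casimir tensor, and it does not lie in $\ker m$. Lemma~\ref{index} therefore applies to $\zeta'$. The Dolbeault class of $\tr\rho$ is $\lambda\sbar$, where $\lambda$ is real by~(\ref{pointwise}). So~(\ref{identity}) gives
$$\langle\tr(\rho^2)\rangle\geq\frac{\lambda^2}{42}.$$
Linear algebra in the holomorphic indices gives
$$\tau\wedge\sigma^2=\pm\tfrac16(\tr\rho)\,\sigma^3,\qquad
\tau\wedge\tau\wedge\sigma=\tfrac1{24}\left((\tr\rho)^2-2\tr(\rho^2)\right)\sigma^3.$$
As $I_1\neq 0$, we have $\lambda\neq 0$, and
$$\frac{I_0I_2}{I_1^2}=\frac32-\frac{3\langle\tr(\rho^2)\rangle}{\lambda^2}\leq\frac{10}{7}.$$
Comparison with~(\ref{ratio}) completes the proof.
\end{proof}

\begin{remark}
The weaker inequality $a<8r$ says that the Rozansky--Witten invariant $b_{\Theta\Theta_2}$ is negative, or equivalently that the Fujiki constant of $\mathrm{ch}_4$ is positive. This sign is the hypothesis in the conditional bounds on $b_2$ of Sawon~\cite{sawontop} and of Beckmann and Song~\cite{bs}.
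\end{remark}

Next we pass from Chern numbers to Hodge numbers. For a cubic polynomial $A_0+A_1u+A_2u^2+A_3u^3$, put
$$S=A_0-4A_1\qquad\mbox{and}\qquad P=A_1-23A_2+360A_3.$$
For manifolds, Salamon's relation is the equation $S(X)=0$.

\begin{lemma}
\label{signs}
Let $X$ be a six-dimensional symplectic orbifold with holonomy $\Sp(3)$ and a finite number $\nu$ of singular points. Then $S(X)\leq-\nu$ and $P(X)>0$.
\end{lemma}

\begin{proof}
Expanding the integral in Lemma~\ref{rr}, and omitting integral signs, we find
$$A_0^c=c_6,\qquad A_1^c=\frac{c_6}{4},\qquad A_2^c=\frac{c_2c_4+2c_6}{240},\qquad
A_3^c=a=\frac{10c_2^3-9c_2c_4+2c_6}{60480}.$$
Since $r=(31c_2^3-44c_2c_4+16c_6)/967680$, it follows that
$$5760r=A_1^c-23A_2^c+1116A_3^c.$$
Thus $S(A^c)=0$, and Proposition~\ref{todd} gives
$$P(A^c)=5760r-756a\geq 144r>0.$$

Now consider a local term $\prod_j(1+y_ju)=1+\epsilon_1u+\epsilon_2u^2+\epsilon_3u^3$. Because $y_j\geq\frac14$, we have $\epsilon_1\geq\frac34$ and $\epsilon_2\leq 12\epsilon_3$. On this term, therefore, $S\leq-2$ and $P\geq\epsilon_1+84\epsilon_3>0$. Each singular point contributes positively to $P(X)$, and contributes at most $-2(|G_x|-1)/|G_x|\leq-1$ to $S(X)$.
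\end{proof}

By~(\ref{weights}), an LLV summand other than $V_{(3)}$ has highest weight
$$(1,\ldots,1,0,\ldots,0),\qquad(\tfrac12,\ldots,\tfrac12),\qquad\mbox{or}\qquad(\tfrac32,\tfrac12,\ldots,\tfrac12),$$
up to the sign of the last entry. The first type consists of the exterior powers $\Lambda^k=\Lambda^k\C^N$ with $0\leq k\leq N/2$. When $N$ is even, $\Lambda^{N/2}$ splits into two summands, each carrying half of $A(\Lambda^{N/2})$. The second type consists of the (half-)spin representations. The third, which we call vector-spin, is obtained by removing a (half-)spin summand from the tensor product of $\C^N$ with a (half-)spin representation. From~(\ref{characters}) we get
\begin{align*}
A(V_{(3)})&=(N+4)\left(\tfrac16N(N-1)+(N+1)u+3u^2\right)+4u^3,\\
A(\Lambda^k)&=\tbinom Nk+2\tbinom{N-2}{k-1}u+\tbinom{N-4}{k-2}u^2,\\
A(\mbox{vector-spin})&=-s(1+u/4)(N-1+2u).
\end{align*}
The resulting values of $S$ and $P$ are shown in Table~\ref{values}.

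\begin{table}[ht]
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
summand & $S$ & $P$ \\
\hline
$V_{(3)}$ & $\frac16(N+4)(N^2-25N-24)$ & $(N-32)^2+144$ \\
$\Lambda^k$ & $\binom Nk-8\binom{N-2}{k-1}$ & $2\binom{N-2}{k-1}-23\binom{N-4}{k-2}$ \\
(half-)spin & $0$ & $-s/4$ \\
vector-spin & $8s$ & $(39-N)s/4$ \\
\hline
\end{tabular}
\end{center}
\caption{Contributions of the possible LLV summands, with $N=b_2+2$}
\label{values}
\end{table}

\begin{theorem}
\label{six}
Let $X$ be a primitive symplectic orbifold of complex dimension six. Then $b_2(X)\leq 23$.

If $b_2(X)=23$, then the singular locus of $X$ consists of at most $116$ points, and all odd Betti numbers of $X$ vanish. In particular, $b_2(X)\leq 22$ whenever the singular locus has positive dimension.
\end{theorem}

\begin{proof}
We may assume that $X$ is generic and that $b_2\geq 23$, so $N\geq 25$. By Lemma~\ref{strata}, $X$ has holonomy $\Sp(3)$ and no stratum of dimension two.

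\medskip\noindent
{\em Case 1: the singularities are isolated.} Put $Q=\frac12S-P$. Lemma~\ref{signs} gives $Q(X)<0$. We evaluate $Q$ on each possible summand. First,
$$Q(V_{(3)})=\tfrac1{12}(N-28)(N^2-5N+504)\geq-251.$$
Indeed, the values at $N=25,26,27$ are $-251$, $-175$, $-\frac{183}{2}$, and the later values are non-negative. On the two kinds of odd summands $Q$ equals $s/4$ and $(N-23)s/4$. Both are at least $1024$, since $s\geq 2^{12}$. On the trivial representation $Q=\frac12$.

For the remaining exterior powers we use the inequality of arithmetic and geometric means, as in~\cite[Section~4]{fwwz}. Let $k\geq 1$, and put
$$y=\frac{k(N-k)}{N(N-1)},\qquad\kappa=\frac{N(N-1)}{(N-2)(N-3)}.$$
For $N\geq 25$ we have $(1+2/N)^2<\kappa<1.19$. Using $\sqrt{46}>6.78$, we find
\begin{align*}
Q(\Lambda^k)\Big/\binom{N-2}{k-1}&=\frac1{2y}+23\kappa y-\frac{23\kappa}{N}-6\\
&\geq\sqrt{46\kappa}-\frac{23\kappa}{N}-6\ >\ 0.78-\frac{13.81}{N}\ >\ \frac15.
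\end{align*}
Hence $Q(\Lambda^k)>0$ for all $k$, and
$$Q(\Lambda^k)>\frac15\binom{23}{3}>354\qquad\mbox{for }4\leq k\leq N/2.$$
The last bound also holds for the two halves of $\Lambda^{N/2}$, on which $Q>\frac1{10}\binom{24}{12}$.

Thus $Q$ is positive on every summand other than $V_{(3)}$, and these positive values add up to less than $251$. The only summands that can occur besides $V_{(3)}$ are therefore $\Lambda^0$, $\Lambda^1$, $\Lambda^2$, and $\Lambda^3$. In particular the odd cohomology vanishes, and $X$ satisfies the hypothesis of Sawon's theorem.

We finish as in~\cite{sawon}. We have $S(\Lambda^0)=1$, and $S(\Lambda^k)>0$ for $1\leq k\leq 3$ because $N(N-1)>8k(N-k)$. Lemma~\ref{signs} now gives
$$\tfrac16(N+4)(N^2-25N-24)=S(V_{(3)})\leq S(X)\leq-\nu.$$
The left-hand side is positive for $N\geq 26$ and equals $-116$ for $N=25$. Hence $b_2=23$ and $\nu\leq 116$.

\medskip\noindent
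{\em Case 2: there is a stratum of dimension four.} Let $Z$ be the normalization of its closure. By Lemma~\ref{strata} and Theorem~\ref{four}, $b_2(X)=b_2(Z)=23$ and $Z$ is smooth. Together with Case 1, this proves the bound $b_2\leq 23$ for all primitive symplectic orbifolds of dimension six. It remains to show that Case 2 cannot occur.

Let $\C^6/G$ be the local model at a point in the closure of the stratum. Fixed spaces of subgroups of $G$ are symplectic. Two distinct ones of dimension four would therefore meet in a fixed space of dimension two, which has been excluded. So there is exactly one, say $F$, and $G$ preserves it.

The local model of $Z$ is $F/G$. It is smooth, and a symplectic group contains no complex reflections, so $G$ acts trivially on $F$. Hence $X$ is locally the product of $\C^4$ and a rational double point, all along the closure of the stratum. Resolving these double points minimally produces a primitive symplectic orbifold with $b_2\geq 24$. This contradicts the bound just proved.
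\end{proof}

\begin{example}
The Hilbert scheme of three points on a K3 surface has $b_2=23$, and its cohomology is $V_{(3)}\oplus\Lambda^2$. Here
$$A=3200+800u+88u^2+4u^3,$$
so $S=0$ and $P=216$. Moreover $r=\frac9{16}$ and $a=4$, so $a/r=\frac{64}{9}$, a little below the bound $\frac{52}{7}$. The third symmetric product of a K3 surface is a primitive symplectic orbifold with a four-dimensional singular locus and $b_2=22$. Both bounds on $b_2$ in Theorem~\ref{six} are therefore attained.
\end{example}

\begin{remark}
If $b_2=23$, the values of $S$ on $\Lambda^0,\ldots,\Lambda^3$ are $1$, $17$, $116$, and $276$. For a singular $X$ with $b_2=23$, only $\Lambda^0$ and $\Lambda^1$ could therefore occur besides $V_{(3)}$. It would have $h^{3,1}=21$, whereas the Hilbert scheme has $h^{3,1}=22$. We do not know whether such an orbifold exists.
\end{remark}

The theorem also applies to many primitive symplectic varieties, in the sense of~\cite{bl}, that are not orbifolds.

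\begin{corollary}
\label{terminal}
Let $Y$ be a primitive symplectic variety of dimension six with terminal singularities, and suppose that every isolated singular point of $Y$ is a quotient singularity. Then $b_2(Y)\leq 23$. The same bound holds for every primitive symplectic variety that has $Y$ as a crepant partial resolution.
\end{corollary}

\begin{proof}
We may assume that $Y$ is generic. Its singular locus has dimension at most two~\cite{namikawa}. It is a union of symplectic strata, and the normalizations of their closures are symplectic varieties whose forms are induced by $\sigma$~\cite{kaledin,bl}.

Suppose there is a stratum of dimension two. The minimal resolution of its closure is a K3 surface or a torus, on which $\sigma$ pulls back to a non-zero class. The irreducible Hodge structure $\HH^2(Y,\Q)$ embeds in its second cohomology, so $b_2(Y)\leq 22$. If there is no such stratum, then $Y$ is an orbifold and Theorem~\ref{six} applies.

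The last statement follows because symplectic singularities are rational, so that $\HH^2$ injects into $\HH^2$ of any partial resolution.
\end{proof}

\section{Higher dimensions}

Lemma~\ref{strata} places no restriction on the dimension of the ambient orbifold. Theorem~\ref{six} therefore has consequences in all dimensions.

\begin{theorem}
\label{higher}
Let $X$ be a primitive symplectic orbifold that has a stratum of dimension two, four, or six. Then $b_2(X)\leq 23$. In particular, this holds if the singularities of $X$ are not isolated and either $\dim X=8$, or $\dim X=10$ and $X$ is terminal.
\end{theorem}

\begin{proof}
Suppose that $b_2(X)\geq 24$ and that $X$ is generic. By Lemma~\ref{strata}, the normalized closure of the stratum is a primitive symplectic orbifold of dimension four or six with $b_2\geq 24$. This contradicts Theorem~\ref{four} or Theorem~\ref{six}. In the two special cases, the singular locus has positive dimension at most six.
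\end{proof}

\begin{remark}
Our method does not treat eight-dimensional orbifolds with isolated singularities. The singular points still enter Salamon's relation with the right sign. However, as Sawon~\cite{sawon} points out, $b_7$ enters with the wrong sign, and we have no replacement for Proposition~\ref{todd} that controls it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bl} B.~Bakker and C.~Lehn, {\em The global moduli theory of symplectic varieties\/}, J. Reine Angew. Math. {\bf 790} (2022), 223--265.

\bibitem{bs} T.~Beckmann and J.~Song, {\em Second Chern class and Fujiki constants of hyperk\"ahler manifolds\/}, arXiv:2201.07767.

\bibitem{campana} F.~Campana, {\em Orbifoldes \`a premi\`ere classe de Chern nulle\/}, The Fano Conference, Univ. Torino, 2004, 339--351.

\bibitem{fwwz} J.~Fu, B.~Wang, S.~Wang, and Z.~Zheng, {\em A sharp bound for the second Betti number of hyperk\"ahler sixfolds\/}, arXiv:2610.15803.

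\bibitem{fwzlinear} J.~Fu, S.~Wang, and Z.~Zheng, {\em A linear bound for the second Betti number of hyperk\"ahler manifolds\/}, arXiv:2611.39840.

\bibitem{fwz6} J.~Fu, S.~Wang, and Z.~Zheng, {\em Hyperk\"ahler sixfolds with $b_2=23$ are of $K3^{[3]}$ type\/}, arXiv:2612.20921.

\bibitem{fwzhigh} J.~Fu, S.~Wang, and Z.~Zheng, {\em The second Betti number of hyperk\"ahler manifolds in high dimensions\/}, arXiv:2612.20935.

\bibitem{fm} L.~Fu and G.~Menet, {\em On the Betti numbers of compact holomorphic symplectic orbifolds of dimension four\/}, Math. Z. {\bf 299} (2021), 203--231.

\bibitem{guan} D.~Guan, {\em On the Betti numbers of irreducible compact hyperk\"ahler manifolds of complex dimension four\/}, Math. Res. Lett. {\bf 8} (2001), 663--669.

\bibitem{hs} N.~Hitchin and J.~Sawon, {\em Curvature and characteristic numbers of hyper-K\"ahler manifolds\/}, Duke Math. J. {\bf 106} (2001), 599--615.

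\bibitem{kaledin} D.~Kaledin, {\em Symplectic singularities from the Poisson point of view\/}, J. Reine Angew. Math. {\bf 600} (2006), 135--156.

\bibitem{kawasaki} T.~Kawasaki, {\em The Riemann--Roch theorem for complex $V$-manifolds\/}, Osaka J. Math. {\bf 16} (1979), 151--159.

\bibitem{kl} Y.-J.~Kim and R.~Laza, {\em A conjectural bound on the second Betti number for hyper-K\"ahler manifolds\/}, arXiv:1909.06924.

\bibitem{ll} E.~Looijenga and V.~Lunts, {\em A Lie algebra attached to a projective variety\/}, Invent. Math. {\bf 129} (1997), 361--412.

\bibitem{namikawa} Y.~Namikawa, {\em A note on symplectic singularities\/}, arXiv:math/0101028.

\bibitem{nw} M.~Nieper-Wi{\ss}kirchen, {\em Hirzebruch--Riemann--Roch formulae on irreducible symplectic K\"ahler manifolds\/}, J. Algebraic Geom. {\bf 12} (2003), 715--739.

\bibitem{salamon} S.~Salamon, {\em On the cohomology of K\"ahler and hyper-K\"ahler manifolds\/}, Topology {\bf 35} (1996), 137--155.

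\bibitem{sawon} J.~Sawon, {\em A bound on the second Betti number of hyperk\"ahler manifolds of complex dimension six\/}, arXiv:1511.09105.

\bibitem{sawontop} J.~Sawon, {\em Topological bounds on hyperk\"ahler manifolds\/}, arXiv:2112.11617.

\bibitem{tighe} B.~Tighe, {\em The LLV algebra for primitive symplectic varieties with isolated singularities\/}, \'Epijournal G\'eom. Alg\'ebrique {\bf 9} (2025).

\bibitem{verbitsky} M.~Verbitsky, {\em Cohomology of compact hyperk\"ahler manifolds and its applications\/}, Geom. Funct. Anal. {\bf 6} (1996), 601--611.

\bibitem{hyperhol} M.~Verbitsky, {\em Hyperholomorphic bundles over a hyper-K\"ahler manifold\/}, J. Algebraic Geom. {\bf 5} (1996), 633--669.

\end{thebibliography}

\end{document}
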